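\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\be}{\mathbf e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\wt}{\widetilde}
\newtheorem{thm}{Theorem}
\newtheorem*{thms}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
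\newtheorem{remark}{Remark}

\title[The minus space in every degree]{Newforms of half-integral weight: the minus space in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a minus space of Siegel cusp forms of half-integral weight, arbitrary degree $n$ and level $4M$, with $M$ odd and square-free. It is the common $-1$ eigenspace of two operators for each prime dividing $2M$, inside a space defined by a condition on Fourier coefficients. For all scalar and vector valued weights at least $n+1/2$ we prove multiplicity one and determine every eigenform, lifts included. The tempered eigenforms correspond to symplectic automorphic representations of $\GL_{2n}$ of conductor exactly $2M$. The case $n=1$ is the theorem of Baruch and Purkait.
\end{abstract}
\maketitle

\section{Introduction}
Fix an odd square-free integer $M$. By a computation of traces, Niwa~\cite{Niwa} showed that $S_{k+1/2}(\Gamma_0(4M))$ and $S_{2k}(\Gamma_0(2M))$ are isomorphic Hecke modules. Kohnen~\cite{Kohnen} found the newforms of level $M$ inside his plus space, and Manickam, Ramakrishnan and Vasudevan~\cite{MRV} studied newforms in the full space. Building on the $2$-adic work of Loke and Savin~\cite{LS}, Baruch and Purkait~\cite{BP} attached two operators $\wt Q_p$, $\wt Q'_p$ to each prime $p\mid 2M$. Their main theorem says that the common $-1$ eigenspace, the minus space, is spanned by eigenforms of all Hecke operators and is Hecke isomorphic to $S_{2k}^{\mathrm{new}}(\Gamma_0(2M))$.

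In degree one this theorem has been carried to level $8M$ in \cite{BP2}. Higher prime powers in the level are studied classically in \cite{Ueda} and locally in \cite{BKP,Ish2}. For Siegel forms of degree $n>1$ the closest results known to us concern the plus space. Ishimoto~\cite{Ish} proved Ibukiyama's conjectural Shimura correspondence in degree two and level $4$, and Ibukiyama~\cite{Ibu} identified plus spaces of higher level and any degree with spaces of Jacobi forms of index one. Gan and Ichino~\cite{GI} and Li~\cite{Li} described the discrete spectrum of the metaplectic group, as a sum of representations rather than in terms of forms. In this paper we prove the theorem of Baruch and Purkait in every degree.

Two difficulties appear when $n>1$. First, the space of all forms of level $4M$ is too large: its local components can have conductor as large as $p^{2n-1}$, and one component can supply many vectors. We keep only the forms whose Fourier coefficients $a(T)$ vanish unless $2T$ has rank at most one modulo every prime dividing $2M$. This condition is empty for $n=1$. We call the resulting space $S_{k+1/2}(4M)$, and show that the condition singles out two characters of a finite Hecke algebra. Second, there are lifts, which violate the Ramanujan bound used in \cite{BP}. To treat them we count the relevant vectors in all standard modules. The count obeys a Leibniz rule under endoscopic transfer, so it can be evaluated on an Arthur packet without knowing the members of the packet.

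The role of integral weight newforms is played by \emph{parameters}. These are formal sums $\psi=\boxplus_i\Pi_i[b_i]$ of distinct terms, where $\Pi_i$ is a self-dual cuspidal representation of $\GL_{m_i}(\A)$, symplectic for odd $b_i$ and orthogonal for even $b_i$, and $\sum m_ib_i=2n$. The conductor of $\psi$ is $N_\psi=\prod N(\Pi_i)^{b_i}$. We call $\psi$ tempered if all $b_i=1$. Every Hecke eigenform has the Satake parameters of a unique $\psi$. We call $\psi$ \emph{admissible} if it has the infinitesimal character prescribed by the weight and satisfies two explicit sign conditions, given in Section~\ref{sec:prelim}. In scalar weight with the usual theta multiplier, these two conditions hold automatically when all $b_i$ are odd.

We use the Hecke algebra isomorphism of Gan--Savin and Takeda--Wood~\cite{GS,TW}, its description by Chen and Li~\cite{CL1,CL2}, and Li's multiplicity formula~\cite{Li}. The papers \cite{CL2,Li} rest on Arthur's classification~\cite{Arthur}, whose last inputs are supplied by the preprints \cite{AGIKMS,HD}. Our local vectors correspond to the paramodular vectors of level $p$ of Roberts--Schmidt~\cite{RS} and Gross~\cite{Gross}. The rank condition is suggested by the theta decomposition of Jacobi forms \cite{SZ}. The idea of counting Siegel eigenforms by a multiplicity formula is taken from \cite{ChLa,Ish}.

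The sections are arranged as follows. Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:local} treats the local Hecke algebra. In Section~\ref{sec:trans} we obtain from it the classical operators $\wt Q_p$, $\wt Q'_p$ and an involution $\wt W_p$. In Section~\ref{sec:packets} we count vectors in Arthur packets, leaving the real place to an appendix. In Section~\ref{sec:minus} we decompose the whole of $S_{k+1/2}(4M)$ and deduce the main result.

\begin{thms}
Let $n\ge1$ and $k=(k_1\ge\dots\ge k_n)$ with $k_n\ge n$. Let $S^-_{k+1/2}(4M)$ consist of the $f\in S_{k+1/2}(4M)$ with $\wt Q_pf=-f=\wt Q'_pf$ for all primes $p\mid 2M$.
\begin{enumerate}
\item The space $S^-_{k+1/2}(4M)$ has a basis of eigenforms for the Hecke operators at all primes, including those dividing $2M$. Such a form is determined up to a scalar by its parameter and its eigenvalues under the $\wt W_p$.
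\item Every admissible parameter of conductor $2M$ belongs to exactly one line in $S_{k+1/2}(4M)$. This line lies in the minus space, and $\wt W_p$ acts on it by the local root number.
\item Any other eigenform in the minus space is a lift having an orthogonal constituent with Satake eigenvalue $1$ or $-1$ at a prime dividing $2M$. These forms are listed in Theorem~\ref{thm:minus}.
\end{enumerate}
In particular, the tempered eigenforms in $S^-_{k+1/2}(4M)$, up to scalars, are in bijection with the tempered admissible parameters of conductor $2M$.
\end{thms}

We also characterize the minus space by linear relations among Fourier coefficients. The bound on the weight loses no tempered form, since there are none when $k_n<n$ (Proposition~\ref{prop:low}).

\section{Preliminaries and Notation}\label{sec:prelim}
Write $e(x)=e^{2\pi ix}$ and $T[A]={}^tATA$. Let $\rho_k$ be the representation of $\GL_n(\C)$ of highest weight $k\in\Z^n$. We assume $k_n\ge n$ except in Proposition~\ref{prop:low}. Fix a sign $\kappa$ and put
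\[\lambda_j=k_j-j+\tfrac12,\qquad \eta_j=\kappa(-1)^{k_j}\qquad(1\le j\le n).\]
The series $\theta(Z)=\sum_{x\in\Z^n}e(Z[x])$ is modular for the group
\[\Gamma^*(4M)=\left\{\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Sp_{2n}(\Z):\ C\equiv0\ (2M),\ \diag(C\,{}^tD)\equiv0\ (4)\right\},\]
which contains $\Gamma_0^{(n)}(4M)$ and equals it when $n=1$. Put $j_+(\gamma,Z)=\theta(\gamma Z)/\theta(Z)$ and $j_-=\det(CZ+D)/j_+$. We consider holomorphic cusp forms $f=\sum_Ta(T)e(\tr TZ)$ satisfying
\begin{equation}\label{eq:mod}
f(\gamma Z)=j_\kappa(\gamma,Z)\rho_k(CZ+D)f(Z).
\end{equation}
For scalar $k$ and $\kappa=(-1)^k$, the factor on $\Gamma_0^{(n)}(4M)$ is the usual $j_+^{2k+1}$.

Let $S=S_{k+1/2}(4M)$ be the space of cusp forms satisfying \eqref{eq:mod} on $\Gamma^*(4M)$ such that
\begin{equation}\label{eq:rank}
a(T)\ne0\ \Longrightarrow\ \operatorname{rank}(2T\bmod p)\le1\quad\text{for all }p\mid2M.
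\end{equation}
Let $S^I\supset S$ be the space of all cusp forms satisfying \eqref{eq:mod} for those $\gamma\in\Gamma^*(4M)$ whose block $A$ is upper triangular modulo $2M$.

Let $\be=\prod\be_v$ be the character of $\A/\Q$ with $\be_\infty(x)=e(\kappa x)$. Let $\wt G_v$ be the metaplectic cover of $\Sp_{2n}(\Q_v)$, pushed out to the eighth roots of unity as in \cite{Li}. A tilde denotes inverse image in $\wt G_v$. The Weil representation $\omega$ acts on Schwartz functions on $\Q_v^n$, with
\[\omega(n(B))\varphi(x)=\be_v(B[x])\varphi(x),\qquad\omega(m(A))\varphi(x)=|\det A|^{1/2}\varphi({}^tAx).\]
Here $n(B)$ and $\bar n(B)$ are the canonical lifts of the upper and lower unipotent matrices, and the second formula fixes a lift $m(A)$ of $\diag(A,{}^tA^{-1})$. All parametrizations are taken relative to $\omega$.

Let $H_n$ be the split group $\SO_{2n+1}$. A local $L$-parameter $\phi$ is a symplectic representation of dimension $2n$ of $W_\R$ or $W_{\Q_p}\times\SL_2(\C)$. It has a root number $\varepsilon(\phi)$. A character $\chi$ of its component group determines a standard module $\wt I(\phi,\chi)$ of $\wt G_v$ and, if $\chi(-1)=1$, a standard module $I(\phi,\chi)$ of $H_n(\Q_v)$. Put $\Sigma_\phi=\sum_\chi I(\phi,\chi)$. For $v=p$ let $\ff(\phi)$ be the conductor exponent. If $\phi$ is trivial on inertia, let $t(\phi)$ be the multiset of eigenvalues of $\phi(\mathrm{Frob},\diag(p^{1/2},p^{-1/2}))$.

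A global parameter $\psi$ has localizations $\psi_v$, with associated $L$-parameters $\phi_{\psi_v}$ and stable characters $\Sigma_{\psi_v}$ of $H_n(\Q_v)$ \cite[Theorem 2.2.1]{Arthur}. We put $\varepsilon_p(\psi)=\varepsilon(\phi_{\psi_p})$. The group $\cS_\psi=\prod_i\{\pm1\}$ has one generator $s_i$ for each term. An element $s$ splits $\psi$ into the part $\psi'$ where $s=1$ and the part $\psi''$ where $s=-1$. Arthur's character is
\[\varepsilon_\psi(s_i)=\prod_{l:\ b_i+b_l\text{ odd}}\varepsilon(\tfrac12,\Pi_i\times\Pi_l)^{\min(b_i,b_l)}.\]
We say that $\psi$ has \emph{weight $k$} if its infinitesimal character is $\{\pm\lambda_j\}$. Then $\eta_\psi(s)$ denotes the product of the $\eta_j$ for which $\lambda_j$ comes from $\psi''$. A parameter of weight $k$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\varepsilon_\psi=\eta_\psi$;
\item[(A2)] whenever $m_i$ is odd, $b_i=2$ and $\eta_n=(-1)^{(m_i+1)/2}$.
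\end{itemize}
An odd $m_i$ can occur only if $k_n=n$.

Let $\cT$ be the transfer of stable characters from $H_{n'}\times H_{n''}$ to $\wt G_v$, where $n'+n''=n$. Put
\[X_v(s)=\cT(\Sigma_{\psi'_v}\otimes\Sigma_{\psi''_v}).\]
We quote the following three results.

\smallskip\noindent
(R1) (\cite{Luo}, \cite[\S1]{Li}.) If $\phi=\phi'\oplus\phi''$ and $s$ is $1$ on $\phi'$ and $-1$ on $\phi''$, then
\begin{equation}\label{eq:transfer}
\cT(\Sigma_{\phi'}\otimes\Sigma_{\phi''})=\varepsilon(\phi'')\sum_\chi\chi(s)\wt I(\phi,\chi).
\end{equation}
The canonical central lift of $-1$ acts on $\wt I(\phi,\chi)$ by $\varepsilon(\phi)\chi(-1)$. If $\xi$ is the quadratic character attached to $c\in\Q_v^\times$, then $\cT(\Sigma_{\xi[2n]}\otimes1)$ is the even part minus the odd part of the Weil representation for $\be_v(c\,\cdot)$.

\smallskip\noindent
(R2) (\cite[Theorems 1.1--1.3]{Li}, and \cite{GI} for tempered $\psi$.) The genuine discrete spectrum is $\bigoplus_\psi L^2_\psi$. The summand $L^2_\psi$ has the infinitesimal character and Satake parameters of $\psi$, and its multiplicities are given by
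\begin{equation}\label{eq:mult}
L^2_\psi=\pm\frac1{|\cS_\psi|}\sum_{s\in\cS_\psi}\varepsilon_\psi(s)\bigotimes_vX_v(s),
\end{equation}
with a sign depending only on $\psi$. Li states this in terms of local packets, defined by $\varepsilon(\psi''_v)X_v(s)=\sum_\pi\langle s_\psi s,\pi\rangle\pi$, and of the global character $\varepsilon_\psi(s)\prod_v\varepsilon(\psi''_v)$. Fourier inversion on $\cS_\psi$ gives \eqref{eq:mult}, because the factors $\varepsilon(\psi''_v)$ cancel.

\smallskip\noindent
(R3) (\cite[\S2.2]{Arthur}, \cite[\S7]{Zel}.) At a finite prime,
\[\Sigma_{\psi_p}=\Sigma_{\phi_{\psi_p}}+\sum_\phi c(\phi)\Sigma_\phi,\]
where the multisegment of each $\phi$ arises from that of $\phi_{\psi_p}$ by replacing, one or more times, two linked segments by their union and intersection. This is the expansion of a twisted character of $\GL_{2n}$ into twisted standard characters. If $\psi_p=\beta\oplus\beta^\vee\oplus\psi_1$, then $\Sigma_{\psi_p}$ is parabolically induced from $\pi_\beta\otimes\Sigma_{\psi_1}$, where $\pi_\beta$ is the representation of a general linear group attached to $\beta$. Finally, $\Sigma_{1[2d]}$ is the trivial representation.

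\section{A Local Hecke Algebra of $\wt\Sp_{2n}(\Q_p)$}\label{sec:local}
\subsection{Generators and relations}
Let $p$ be any prime. Put $\Lambda=\Z_p^n$ and $K=\Sp_{2n}(\Z_p)$. Let $P\subset K$ be defined by $C\equiv0\pmod p$, and let $I\subset P$ be the Iwahori subgroup where $A$ is upper triangular modulo $p$. The affine Weyl group acts on $\R^n$. It is generated by $r_0\colon x_1\mapsto1-x_1$, the transpositions $r_i=(i,i+1)$ for $1\le i<n$, and $r_n\colon x_n\mapsto-x_n$.

The functions on $\frac12\Lambda/\Lambda$ form a $\wt K$-stable subspace $\tau$ of $\omega$. For a genuine representation $\pi$ put $\pi^\tau=\Hom_{\wt I}(\tau,\pi)$. This is a module for the Hecke algebra $\cH_p$ of the pair $(\wt I,\tau)$.

\begin{thm}[Gan--Savin, Takeda--Wood, Chen--Li]\label{thm:TW}\leavevmode
\begin{enumerate}
\item The algebra $\cH_p$ has a basis with one element supported on each double coset of $\wt I$. It is generated by elements $T_0,\dots,T_n$ supported on the cosets of $r_0,\dots,r_n$, subject to the braid relations and
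\[T_0^2=1,\qquad(T_i-p)(T_i+1)=0\quad(1\le i\le n).\]
It is thus isomorphic, with its involution, to the Iwahori Hecke algebra of $H_n(\Q_p)$. The functor $\pi\mapsto\pi^\tau$ gives an equivalence from the Bernstein block of the even Weil representation to the Iwahori block of $H_n(\Q_p)$, and vanishes on the other blocks \cite{GS,TW}.
\item This equivalence commutes with parabolic induction \cite{CL1}. It sends the irreducible representation labelled $(\phi,\chi)$ to the one labelled $(\phi,\chi\nu_\phi)$, where $\nu_\phi$ assigns to each irreducible symplectic summand of $\phi$ its root number \cite[Theorem 1.2]{CL2}.
\end{enumerate}
\end{thm}

By (2), standard modules correspond by the same rule.

Let $w=\pm1$. We call a vector $v$ in an $\cH_p$-module \emph{spherical} if $T_iv=pv$ for $1\le i\le n$. We call it \emph{of type $w$} if
\[T_0v=wv,\qquad T_iv=pv\quad(1\le i<n).\]
Let $e_0$ and $e_w$ be the corresponding idempotents in the algebras $\langle T_1,\dots,T_n\rangle$ and $\langle T_0,\dots,T_{n-1}\rangle$. Their ranks $d_0$ and $d_w$ are additive functions on virtual representations of either group.

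\subsection{Vectors of type $w$}
In this subsection we work on $H_n=H_n(\Q_p)$. For $n=2$ the results can be read from the tables of \cite{RS}. Let $\xi_w$ be the unramified character with $\xi_w(p)=w$, viewed also as a character of $H_n$ through the spinor norm.

The group generated by the $r_i$ is the extended affine Weyl group of $H_n$, and $\langle r_0,\dots,r_{n-1}\rangle$ is the stabilizer of $(\frac12,\dots,\frac12)$. Let $J_n$ and $K_n$ be the stabilizers in $H_n$ of this point of the apartment and of the origin. A vector is spherical if $K_n$ fixes it, and is of type $w$ if $J_n$ acts on it by $\xi_w$. On $H_1=\mathrm{PGL}_2$ the element $T_0$ is the Atkin--Lehner involution. So the Iwahori fixed lines of $\xi_w$ and of $\xi_{-w}\St$ are of type $w$, and only the first is spherical.

\begin{lem}\label{lem:iwasawa}
Let $\beta$ and $\sigma$ be representations of $\GL_r(\Q_p)$ and $H_{n-r}$. For $*\in\{0,+,-\}$ there is a functorial isomorphism
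\[e_*(\beta\rtimes\sigma)\cong\beta^{\GL_r(\Z_p)}\otimes e_*\sigma,\]
where $e_*=1$ for the trivial group $H_0$. In particular $d_0=d_+=d_-=1$ on every unramified principal series.
\end{lem}
\begin{proof}
Both $K_n$ and $J_n$ contain the Iwahori subgroup and representatives of the whole finite Weyl group. Hence each acts transitively on the flag variety. The intersection of $J_n$ with the parabolic subgroup projects onto $\GL_r(\Z_p)\times J_{n-r}$, and $\xi_w$ is trivial on the first factor. The same holds for $K_n$. Evaluation at the identity is therefore an isomorphism.
\end{proof}

If $\sigma$ is a subquotient of an unramified principal series $\chi_1\times\dots\times\chi_n\rtimes1$, put $t_i=\chi_i(p)$ and $t(\sigma)=\{t_i^{\pm1}\}$.

\begin{lem}\label{lem:new}
Let $\sigma$ be irreducible, with a vector $v\ne0$ of type $w$. Then $e_0v=0$ if and only if $-wp^{1/2}\in t(\sigma)$. In that case $d_0(\sigma)=d_{-w}(\sigma)=0$.
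\end{lem}
\begin{proof}
Suppose $t_n=-wp^{1/2}$. In the Grothendieck group the principal series is the sum of
\[\chi_1\times\dots\times\chi_{n-1}\rtimes\xi_{-w}\St\quad\text{and}\quad\chi_1\times\dots\times\chi_{n-1}\rtimes\xi_{-w}.\]
By Lemma~\ref{lem:iwasawa}, $(d_0,d_w,d_{-w})$ is $(0,1,0)$ on the first and $(1,0,1)$ on the second. So $\sigma$ occurs in the first, and $d_0(\sigma)=d_{-w}(\sigma)=0$.

For the converse let $F(t)$ be the Satake transform of $e_0e_we_0=(e_we_0)^*(e_we_0)$. It is nonzero, because $\xi_w$ is trivial on $J_n\cap K_n$ and hence $e_we_0\neq0$. The elements of $\langle r_0,\dots,r_{n-1}\rangle$ have translation parts $\mu\in\{0,1\}^n$, so $J_n\subset\bigcup_\mu K_n\mu(p)K_n$. Thus $F$ is a symmetric polynomial of degree at most one in each $t_i+t_i^{-1}$. By the first paragraph it vanishes when $t_n=-wp^{1/2}$. It follows that
\[F(t)=c\prod_{i=1}^n\bigl(t_i+t_i^{-1}+w(p^{1/2}+p^{-1/2})\bigr),\qquad c\ne0.\]
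Now suppose $-wp^{1/2}\notin t(\sigma)$. The spherical vector $v_0$ of the spherical subquotient then has $e_0e_wv_0\ne0$. Since $d_w=1$ on the principal series, that subquotient is $\sigma$ and $v$ is proportional to $e_wv_0$. Hence $e_0v\neq0$.
\end{proof}

Write $\mathrm{sp}_a$ for the $a$-dimensional irreducible representation of $\SL_2(\C)$. A symplectic $\phi$ with $\ff(\phi)=1$ is the sum of $\xi_{-w}\otimes\mathrm{sp}_2$ and unramified characters, where $w=\varepsilon(\phi)$. If $\ff(\phi)\le1$, the component group is generated by the image of $-1$. Then $\Sigma_\phi=I(\phi,1)$, and this is induced from unramified characters together with $\xi_{-w}\St$ when $\ff(\phi)=1$.

\begin{lem}\label{lem:standard}
On a standard module $I(\phi,\chi)$ we have $d_0=1$ if $\ff(\phi)=0$. We have $d_w=1$ if $\ff(\phi)=0$, or if $\ff(\phi)=1$ and $\varepsilon(\phi)=w$. In all other cases these numbers are zero.
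\end{lem}
\begin{proof}
Lemma~\ref{lem:iwasawa} settles the case $\ff(\phi)\le1$. In general $I(\phi,\chi)$ is a summand of $\beta_1\times\dots\times\beta_r\rtimes\sigma$, with $\beta_i$ essentially square integrable and $\sigma$ a discrete series of some $H_m$. If $d_*\ne0$, the same lemma shows that the $\beta_i$ are unramified characters and that $d_*(\sigma)\ne0$. A discrete series with $m>0$ is never spherical. It remains to show that $d_w(\sigma)\ne0$ forces $m\le1$.

Embed $\sigma$ in $\chi_1\times\dots\times\chi_m\rtimes1$. By \cite{KL}, $t(\sigma)$ is the multiset attached to a sum of distinct representations $\xi_\pm\otimes\mathrm{sp}_{2a}$. So $\chi_i=\xi_\pm|\cdot|^{x_i}$ with $x_i\in\frac12+\Z$. We use two intertwining maps of rank one.
\begin{itemize}
\item If $x_i\ge x_{i+1}$, there is a map $\chi_i\times\chi_{i+1}\to\chi_{i+1}\times\chi_i$ which is nonzero on the spherical vector.
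\item If $x_m>0$ and $\chi_m\ne\xi_{-w}|\cdot|^{1/2}$, there is a map $\chi_m\rtimes1\to\chi_m^{-1}\rtimes1$ which is nonzero on the vector of type $w$. Indeed it is bijective or has image $\xi_w$.
\end{itemize}
By Lemma~\ref{lem:iwasawa} the induced maps are nonzero on the line of type $w$, which lies in $\sigma$. They therefore give new embeddings of $\sigma$.

Using the first map we arrange $x_1\le\dots\le x_m$. Casselman's criterion gives $x_1>0$ for every embedding. The second map cannot be available, since applying it and sorting again would give $x_1<0$. Hence $\chi_m=\xi_{-w}|\cdot|^{1/2}$ and all $x_i=\frac12$. Now any $\chi_i$ can be moved to the last position, so all $\chi_i$ are equal. As the summands $\xi_\pm\otimes\mathrm{sp}_{2a}$ are distinct, $m\le1$.
\end{proof}

\section{Translation of adelic to classical}\label{sec:trans}
Let $\varphi_0\in\tau$ be the characteristic function of $\Lambda$. Let $P^*\subset P$ be defined by $\diag(C\,{}^tD)\equiv0\pmod{4\Z_p}$, so that $P^*=P$ for odd $p$.

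\begin{lem}\label{lem:induced}
The group $\wt P^*$ acts on $\varphi_0$ by a character $\vartheta$. For every group $R$ with $I\subset R\subset P$, the restriction of $\tau$ to $\wt R$ is induced from the character $\vartheta$ of $\wt R\cap\wt P^*$.
\end{lem}
\begin{proof}
For odd $p$ we have $\tau=\C\varphi_0$. Let $p=2$. Up to a scalar, an element of $\wt P$ is $n(BD^{-1})m({}^tD^{-1})\bar n(2Y)$ with $2Y=D^{-1}C$. The first two factors fix $\varphi_0$ and permute the lines spanned by the characteristic functions of the cosets in $\frac12\Lambda/\Lambda$. The Fourier transform turns $\bar n(2Y)$ into multiplication by $\be_2(-2Y[y])$, which equals $(-1)^{\sum Y_{ii}z_i}$ at $y=z/2$. So $\bar n(2Y)$ acts on $\tau$ as translation by $\frac12\diag Y$. Hence $I$ permutes the lines transitively, and $\C\varphi_0$ is preserved exactly when $\diag Y$ is even. Since $C\,{}^tD=2Y[{}^tD]$, this is the condition defining $P^*$.
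\end{proof}

Thus $\Phi\mapsto\Phi(\varphi_0)$ identifies $\pi^\tau$ with the $\vartheta$-eigenspace of $\wt I\cap\wt P^*$ in $\pi$. The adelic theta function of $\bigotimes_p\varphi_0$ corresponds to $\theta$ if $\kappa=1$ and to $\bar\theta$ if $\kappa=-1$. So the characters $\vartheta$ give the multiplier $j_\kappa$, and strong approximation yields
\begin{equation}\label{eq:adelic}
S^I\cong\bigoplus_\pi\ \bigotimes_{p\mid2M}\pi_p^\tau\otimes\bigotimes_{q\nmid2M}e_0\pi_q^\tau.
\end{equation}
Here $\pi$ runs, with multiplicity, over the summands of the discrete spectrum whose real component is $\pi_k$, the holomorphic discrete series with Harish-Chandra parameter $(\lambda_1,\dots,\lambda_n)$. These summands are cuspidal. Indeed the Petersson norm of a holomorphic form with a nonzero boundary value dominates $\int^\infty y^{k_n+1/2-n-1}dy=\infty$.

Let $B$ be symmetric and $A$ invertible over $\Z[1/p]$, with $\det A>0$. Moving $n(B)$ and $m(A)$ from the place $p$ to the real place, we find that they act on Fourier coefficients by
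\begin{equation}\label{eq:rules}
a(T)\mapsto e(-\tr TB)\,a(T),\qquad a(T)\mapsto(\det A)^{-1/2}\rho_k({}^tA)^{-1}a(T[A]).
\end{equation}
This holds for forms on $\Gamma^*(4M)$ and for their translates under $\wt G_p$. For half-integral $T$ we have $e(-\tr TB)=\be_p(\kappa\tr TB)$.

\subsection{The rank condition}
For a proper subset $\Delta$ of $\{0,\dots,n\}$ let $P_\Delta$ be the parahoric subgroup generated by $I$ and the $r_i$ with $i\in\Delta$. Then $P=P_{\{1,\dots,n-1\}}$. The group $K'=P_{\{0,\dots,n-1\}}$ consists of the symplectic matrices with $A$, $D$, $pB$ and $C/p$ integral. The $T_i$ with $i\in\Delta$ generate the commuting algebra of $\Ind_{\wt I}^{\wt P_\Delta}\tau$. So the simple modules of that algebra correspond to the constituents of this representation.

Put $\omega_+=\omega$. Let $\omega_-$ be the Weil representation for $\be_p(u\,\cdot)$, where $u$ is a unit and $\Q_p(\sqrt u)$ is the unramified quadratic extension. Then $\omega_w(m(A))=\xi_w(\det A)\omega(m(A))$. The even part of $\omega_w$ is the Langlands quotient of $\xi_w|\cdot|^{n-1/2}\times\dots\times\xi_w|\cdot|^{1/2}\rtimes1$. By Theorem~\ref{thm:TW} it corresponds to the character $\xi_w$ of $H_n$. Hence there is a map $\iota_w\ne0$ in $\omega_w^\tau$ which is both spherical and of type $w$. The function $\iota_w(\varphi_0)$ is fixed by $n(B)$ and $\bar n(4B)$ for integral $B$, so it is supported on $\Lambda$ and $\Lambda$-periodic. We normalize $\iota_w(\varphi_0)=\varphi_0$. Comparison with $\iota_w$ gives two facts about $\Phi\in\pi^\tau$.
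\begin{itemize}
\item[(a)] For $\Delta\subset\{1,\dots,n\}$, the map $\Phi$ is $\wt P_\Delta$-equivariant if and only if $T_i\Phi=p\Phi$ for all $i\in\Delta$. Indeed the inclusion $\iota_+$ has both properties. In particular $\iota_-$ is $\wt K$-equivariant.
\item[(b)] If $\Phi\ne0$ is of type $w$, then $\Phi=\Phi'\iota_w$ for an injective $\wt K'$-map $\Phi'$ defined on the $\wt K'$-span of $\varphi_0$ in $\omega_w$. Indeed $\Phi$ and $\iota_w$ factor through the same constituent of $\Ind_{\wt I}^{\wt K'}\tau$, which has multiplicity one.
\end{itemize}

For a family of signs $w=(w_p)_{p\mid2M}$, let $S_w$ be the space of forms in $S^I$ which are of type $w_p$ at every $p\mid 2M$.

\begin{prop}\label{prop:rank}
We have $S=\bigoplus_wS_w$. For odd $p\mid M$, a form $f\in S$ is of type $w_p$ at $p$ if and only if $\bigl(\frac{\kappa T[x]}p\bigr)\in\{0,w_p\}$ for all $x\in\Z^n$ and all $T$ with $a(T)\ne0$.
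\end{prop}
\begin{proof}
We work at one prime $p$, with $\Phi\in\pi^\tau$ and $v=\Phi(\varphi_0)$. By (a) and Lemma~\ref{lem:induced}, modularity for $\Gamma^*(4M)$ means that $T_i\Phi=p\Phi$ for $1\le i<n$. We assume this.

Let $U=\{n(B):pB\text{ integral}\}\subset\wt K'$. The vector $v$ decomposes under characters $n(B)\mapsto\be_p(\tr TB)$ of $U$, with $T$ half-integral. By \eqref{eq:rules}, condition \eqref{eq:rank} says that only characters with $2T$ of rank at most one modulo $p$ occur. The characters occurring in $\varphi_0$ are given by $T=x\,{}^tx$ in $\omega_+$ and by $T=ux\,{}^tx$ in $\omega_-$, with $x\in\Lambda$. By (b), exactly the same characters occur in a nonzero vector of the same type. This proves $S_w\subset S$. It also reduces the second assertion to the first.

Conversely assume the rank condition. If $n=1$ we split $\Phi$ under the involution $T_0$. Let $n\ge2$. Let $U_2\subset U\cap\wt P_{\{0,1\}}$ consist of the $n(B)$ with $B$ supported in the upper left $2\times2$ block. Let $E$ be the projection onto those characters of $U_2$ for which that block of $2T$ is invertible modulo $p$. Then $Ev=0$. Consider
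\[Y=\Ind_{\wt P_{\{1\}}}^{\wt P_{\{0,1\}}}\tau=\Ind_{\wt P_{\{1\}}\cap\wt P^*}^{\wt P_{\{0,1\}}}\vartheta,\]
with its standard generator $y$. The algebra $\langle T_0,T_1\rangle$ has dimension $8$. Its simple modules are four characters and one module of dimension two. The eigenvalue $p$ of $T_1$ occurs in two of the characters, and once in the last module. So $Y=Y_+\oplus Y_-\oplus Y_2$ with irreducible summands, and accordingly $y=y_++y_-+y_2$.

The summand $Y_\pm$ embeds in $\omega_\pm$ with $y_\pm\mapsto\varphi_0$, so $Ey_\pm=0$. The translates of $y$ by $U_2$ modulo its integral points have disjoint supports. They span the regular representation of that quotient, so $Ey_2=Ey\ne0$. The map $Y\to\pi$ with $y\mapsto v$ kills $Ey_2$, and therefore kills $Y_2$. Thus $\Phi$ is the sum of the vectors $\frac12(1\pm T_0)\Phi$, and $T_1$ acts on both by $p$. Since $T_0$ commutes with $T_i$ for $i\ge2$, these vectors are of type $\pm1$.
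\end{proof}

\subsection{The operators}
For $p\mid2M$ put $c_p=[K:P]=\prod_{i=1}^n(p^i+1)$. We define operators on $S^I$ by
\[\wt W_p=T_0,\qquad\wt Q_p=c_pe_0-1,\qquad\wt Q'_p=\wt W_p\wt Q_p\wt W_p.\]
They are self-adjoint, $\wt W_p^2=1$, and $(\wt Q_p+1)(\wt Q_p+1-c_p)=0$. For odd $p$, $e_0$ is the orthogonal projection onto the forms of level $4M/p$. The involution $\wt W_p$ preserves $S$, but $\wt Q_p$ need not do so when $n>1$. The \emph{Hecke operators at $p$} on $S$ are the elements of $(e_++e_-)\cH_p(e_++e_-)$. At primes $q\nmid2M$ we use $e_0\cH_qe_0$.

For $n=1$ we have $S=S^I$, $e_++e_-=1$ and $\wt Q_p=T_1$. A comparison of supports and quadratic relations shows that $\wt Q_p$, $\wt Q_p'$ and $\pm\wt W_p$ are then the operators of \cite{BP}. The next formula extends the expression of $\wt Q_p$ through $U_{p^2}$ given there.

\begin{prop}\label{prop:fourier}
Let $f\in S$ satisfy $\wt W_pf=wf$. The Fourier coefficient of $(\wt Q_p+1)f$ at a half-integral $T$ is
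\begin{equation}\label{eq:fourier}
\sum_{r=0}^nw^rp^{r(r+1)/2}\sum_A\rho_k({}^tA)^{-1}a(T[A]).
\end{equation}
Here $A$ runs over the matrices with $\det A=p^r$ and $p\Z^n\subset A\Z^n\subset\Z^n$, modulo $\SL_n(\Z)$ on the right.
\end{prop}
\begin{proof}
Write $f=\Phi(\varphi_0)$. By (a), $e_0$ is averaging over $K$, so
\[(\wt Q_p+1)f=\sum_{g\in K/P}\pi(g)\Phi(\omega(g)^{-1}\varphi_0).\]
Put $h_r=\diag(p1_r,1_{n-r})$, and let $g_r\in\wt K$ lift the product of the standard Weyl elements of the first $r$ copies of $\SL_2$. The Bruhat decomposition gives representatives $g=m(A')n(B)g_r$. Here $B$ runs over the symmetric matrices modulo $p$ supported in the upper left $r\times r$ block, and $A'\in\SL_n(\Z)$ is such that $A=A'h_r$ runs over the matrices of the statement.

The elements $m(A')$ and $n(B)$ fix $\varphi_0$, and $m(h_r)^{-1}g_r\in\wt K'$. By (a) and (b),
\[\pi(g_r)\Phi(\omega(g_r)^{-1}\varphi_0)=\pi(m(h_r))\Phi'(\omega_w(m(h_r))^{-1}\varphi_0)=w^rp^{r/2}\pi(m(h_r))E_rf,\]
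where $E_r$ is the average of $n(\diag(b_1,\dots,b_r,0,\dots,0)/p)$ over the $b_i$ modulo $p$. We used that $E_r\varphi_0$ is the characteristic function of $h_r\Lambda$. For half-integral $T$, the operator $E_r$ does not change the coefficient at $T[A]$, and the $p^{r(r+1)/2}$ elements $n(B)$ contribute equally. Now \eqref{eq:rules} gives the formula.
\end{proof}

\section{Vectors in Arthur packets}\label{sec:packets}
Let $D_c$ be the irreducible representation of $W_\R$ with infinitesimal character $\{\pm c\}$, where $2c$ is a positive integer.

\begin{lem}\label{lem:shape}
Let $\psi$ have weight $k$. Then $\psi_\infty$ is a sum of terms $D_c[b]$ and at most one term $\sgn^\delta[2d]$. So at most one $m_i$ is odd, and then $b_i=2d$. If $N_\psi$ is square-free, every $\Pi_i$ has trivial central character, and $\delta\equiv(m_i-1)/2\pmod2$ for the odd $m_i$.
\end{lem}
\begin{proof}
Since $\Pi_{i,\infty}$ is unitary and generic, its parameter is a sum of terms $\sgn^\delta|\cdot|^x$ and $D_c|\cdot|^x$ with $|\operatorname{Re}x|<\frac12$. Its infinitesimal character lies in $\frac{b_i}2+\Z$. This forces $2x\in\Z$, so $x=0$, and a character can occur only if $b_i$ is even. Each term $\sgn^\delta[2d]$ contributes $\frac12$ to the infinitesimal character of $\psi$, which has no repetitions. So there is at most one such term.

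Symplectic representations have trivial central character. If $N_\psi$ is square-free, an orthogonal $\Pi_i$ has conductor one because $b_i\ge2$. Its central character is then quadratic and unramified at all primes, hence trivial. The value of $\delta$ follows from $\det D_c=\sgn$ for $c\in\Z$.
\end{proof}

We put $d=0$ if no $m_i$ is odd.

\begin{prop}\label{prop:finite}
Let $\psi$ have weight $k$, let $s\in\cS_\psi$, and let $p$ be a prime.
\begin{enumerate}
\item $d_0(X_p(s))$ is $1$ if $p\nmid N_\psi$ and $0$ otherwise.
\item If $p^2\mid N_\psi$ then $d_w(X_p(s))=0$. If $p\,\|\,N_\psi$ then $d_w(X_p(s))$ is $1$ for $w=\varepsilon_p(\psi)$ and $0$ otherwise.
\item If $N_\psi$ is square-free and $p\nmid N_\psi$, then $d_w(X_p(s))$ is $0$ when $w=-1$ and $d>0$, and is $1$ otherwise.
\item If a $p$-component of $L^2_\psi$ has a nonzero vector of type $w$, the corresponding representation $\sigma$ of $H_n$ has $t(\sigma)=t(\phi_{\psi_p})$.
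\end{enumerate}
\end{prop}
\begin{proof}
Apply $d_*$ to \eqref{eq:transfer}. By Theorem~\ref{thm:TW} and Lemma~\ref{lem:standard}, a term contributes only if $\ff(\phi)\le1$ and $\chi=\nu_\phi$. For such $\phi$ we have $\varepsilon(\phi'')=\nu_\phi(s)$. The signs cancel, and the result is $d_*(\Sigma_{\phi'\oplus\phi''})$. Put $\partial_w=d_w-d_0$. Since conductor exponents add, Lemma~\ref{lem:standard} gives
\begin{equation}\label{eq:leibniz}
\begin{aligned}
d_0(\cT(\Sigma'\otimes\Sigma''))&=d_0(\Sigma')d_0(\Sigma''),\\
\partial_w(\cT(\Sigma'\otimes\Sigma''))&=\partial_w(\Sigma')d_0(\Sigma'')+d_0(\Sigma')\partial_w(\Sigma'')
\end{aligned}
\end{equation}
for $\Sigma'=\Sigma_{\phi'}$ and $\Sigma''=\Sigma_{\phi''}$. By (R3) and bilinearity, \eqref{eq:leibniz} holds for $\Sigma_{\psi'_p}$ and $\Sigma_{\psi''_p}$. It remains to evaluate $d_0$ and $\partial_w$ on $\Sigma_{\psi'_p}$ for an arbitrary partial sum $\psi'$ of $\psi$.

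The operations in (R3) do not change the restriction to inertia. If that restriction is nontrivial, then $p^2\mid N_{\psi'}$ and every term gives zero. Suppose it is trivial. Then $\ff(\phi)$ is $\dim\phi$ minus the number of segments, and no operation decreases it. If $\ff(\phi)\le1$, any two linked segments are disjoint, so an operation strictly increases $\ff$. Hence $d_0(\Sigma_{\psi'_p})$ is $1$ if $p\nmid N_{\psi'}$ and $0$ otherwise. Also, if $p\mid N_{\psi'}$, only the leading term in (R3) can contribute to $\partial_w$. Lemma~\ref{lem:standard} and \eqref{eq:leibniz} now give (1) and (2).

In case (3) each $\Pi_{i,p}$ is unramified and self-dual with trivial central character. Its parameter is a sum of pairs $\chi\oplus\chi^{-1}$, together with the trivial character if $m_i$ is odd. Thus $\psi'_p=\beta\oplus\beta^\vee\oplus\psi_1$ with $\beta$ unramified. Here $\psi_1=1[2d]$ if $\psi'$ contains the term with odd $m_i$, and $\psi_1=0$ otherwise. By (R3) and Lemma~\ref{lem:iwasawa}, $\partial_w(\Sigma_{\psi'_p})=\partial_w(\Sigma_{\psi_1})$. This is $-1$ if $\psi_1\ne0$ and $w=-1$, and is $0$ otherwise. So (3) follows from \eqref{eq:leibniz}.

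In (4) the component occurs in some $X_p(s)$, hence in a standard module $\wt I(\phi'\oplus\phi'',\chi)$ with $\phi'$, $\phi''$ as in (R3). By Lemma~\ref{lem:standard}, $\ff(\phi'\oplus\phi'')\le1$. The description of such modules before that lemma gives $t(\sigma)=t(\phi'\oplus\phi'')$, and the operations in (R3) preserve $t$.
\end{proof}

The real counterpart is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:real}
Let $\psi$ have weight $k$. The multiplicity of $\pi_k$ in $X_\infty(s)$ is $\mu\,\eta_\psi(s)$, where $\mu\in\{0,\pm1\}$ does not depend on $s$. We have $\mu\ne0$ if and only if $d=0$, or $d=1$ and $\eta_n=(-1)^{\delta+1}$.
\end{prop}

\section{The minus space of half-integral weight forms}\label{sec:minus}
\subsection{Decomposition of $S_{k+1/2}(4M)$}
Let $S_{\psi,w}$ be the part of $S_w$ lying in $L^2_\psi$. By Proposition~\ref{prop:rank} and (R2), $S=\bigoplus S_{\psi,w}$. The summands are the joint eigenspaces of the $\wt W_p$ and the Hecke operators at primes not dividing $2M$.

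\begin{thm}\label{thm:all}
The space $S_{\psi,w}$ has dimension at most one. It is nonzero if and only if the following hold:
\begin{enumerate}
\item $\psi$ is admissible and $N_\psi\mid2M$;
\item $w_p=\varepsilon_p(\psi)$ for every $p\mid N_\psi$;
\item if some $m_i$ is odd, then $w_p=1$ for every $p\mid 2M/N_\psi$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $\psi$ has weight $k$. By \eqref{eq:adelic} and \eqref{eq:mult}, $\dim S_{\psi,w}$ equals
\[\pm\frac1{|\cS_\psi|}\sum_s\varepsilon_\psi(s)\,[X_\infty(s):\pi_k]\prod_{p\mid2M}d_{w_p}(X_p(s))\prod_{q\nmid2M}d_0(X_q(s)).\]
By Proposition~\ref{prop:finite} the product over the finite primes is independent of $s$. It equals $1$ if $N_\psi\mid2M$ and (2) and (3) hold, and $0$ otherwise. In the first case Proposition~\ref{prop:real} gives
\[\dim S_{\psi,w}=\pm\frac\mu{|\cS_\psi|}\sum_s\varepsilon_\psi(s)\eta_\psi(s).\]
A dimension is nonnegative, so this is $|\mu|$ if (A1) holds and $0$ otherwise. By Lemma~\ref{lem:shape}, the condition $\mu\ne0$ is (A2).
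\end{proof}

\subsection{The minus space}
Let $f_{\psi,w}$ span $S_{\psi,w}$ when that space is nonzero.

\begin{thm}\label{thm:minus}
The space $S^-_{k+1/2}(4M)$ is spanned by the forms $f_{\psi,w}$ which it contains. For $f=f_{\psi,w}$ the following are equivalent:
\begin{enumerate}
\item $f\in S^-_{k+1/2}(4M)$;
\item the sum \eqref{eq:fourier}, with $w=w_p$, vanishes for all $p\mid2M$ and all $T$;
\item for every prime $p\mid2M/N_\psi$, the number $-w_p$ is a Satake eigenvalue at $p$ of some orthogonal $\Pi_i$.
\end{enumerate}
If they hold, $f$ is an eigenform of all Hecke operators at all primes.
\end{thm}
\begin{proof}
The minus space is defined by $e_0f=e_0T_0f=0$ at each $p\mid2M$. It is stable under the $\wt W_p$ and under the Hecke operators at the other primes, so it is a sum of lines $S_{\psi,w}$. On such a line the conditions at $p$ reduce to $e_0f=0$. Hence (1) and (2) are equivalent by Proposition~\ref{prop:fourier}.

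As $S_{\psi,w}$ is a line, $f$ is a pure tensor in a single summand of \eqref{eq:adelic}. By Lemma~\ref{lem:new} and Proposition~\ref{prop:finite}(4), $e_0f=0$ at $p$ if and only if $-w_pp^{1/2}\in t(\phi_{\psi_p})$. If $p\mid N_\psi$ this holds, since $\phi_{\psi_p}$ contains $\xi_{-w_p}\otimes\mathrm{sp}_2$. If $p\nmid N_\psi$, the elements of $t(\phi_{\psi_p})$ are the numbers
\[\alpha\,p^{(b_i-1)/2-j},\qquad0\le j<b_i,\]
where $\alpha$ is a Satake eigenvalue of $\Pi_i$. Since $\Pi_{i,p}$ is unitary and generic, $p^{-1/2}<|\alpha|<p^{1/2}$. So $-w_pp^{1/2}$ occurs exactly when $\alpha=-w_p$ for some $i$ with $b_i$ even. Thus (1) and (3) are equivalent.

In this case Lemma~\ref{lem:new} shows that $(e_++e_-)\pi_p^\tau$ is a line. The Hecke operators at $p$ therefore act on $f$ by scalars.
\end{proof}

Condition (3) is empty when $N_\psi=2M$, and it forces $N_\psi=2M$ when $\psi$ has no orthogonal constituent. Theorems~\ref{thm:all} and~\ref{thm:minus} therefore prove the theorem of the introduction.

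\begin{prop}\label{prop:low}
If $k_n<n$, no nonzero cusp form satisfying \eqref{eq:mod} has a tempered parameter.
\end{prop}
\begin{proof}
Suppose the parameter $\psi$ is tempered. Its infinitesimal character lies in $\frac12+\Z$, so $\psi_\infty$ is bounded, as in the proof of Lemma~\ref{lem:shape}. By (R1) and (R2) the real component $\pi_\infty$ is tempered. Its lowest $K$-type contains a lowest weight vector of weight $k_n+\frac12$ for the first copy of $\wt{\SL}_2(\R)$. The matrix coefficient of this vector at $m(\diag(e^x,1,\dots,1))$ is $(\cosh x)^{-k_n-1/2}$. Temperedness bounds it by $e^{-nx}$ times a polynomial in $x$. Hence $k_n+\frac12\ge n$, that is, $k_n\ge n$.
\end{proof}

\subsection{Some examples}
\begin{ex}
Let $n=1$ and $\kappa=(-1)^k$, so that $S=S_{k+1/2}(\Gamma_0(4M))$. The admissible parameters of conductor $N\mid2M$ are the newforms of weight $2k$ and level $N$, since $1[2]$ fails (A2). By Theorem~\ref{thm:all} each occurs once for every divisor of $2M/N$, as it does in $S_{2k}(\Gamma_0(2M))$. This is Niwa's isomorphism. By Theorem~\ref{thm:minus} it maps the minus space onto $S_{2k}^{\mathrm{new}}(\Gamma_0(2M))$, which is the theorem of \cite{BP}.
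\end{ex}

\begin{ex}
Let $n=2$, $k_1\equiv k_2\pmod2$ and $\kappa=-(-1)^{k_2}$. The admissible parameters of square-free conductor are the cuspidal ones and, if $k_2=2$, the sums $\Pi\boxplus1[2]$ with $\varepsilon(\frac12,\Pi)=-1$. For the latter, Theorem~\ref{thm:all}(3) and Theorem~\ref{thm:minus}(3) force $N_\psi=2M$ in the minus space. By \cite{Schmidt}, these parameters of conductor $2M$ are exactly those of the paramodular newforms of level $2M$ and weight $\det^{k_1-k_2+3}\otimes\Sym^{2k_2-4}$. So the minus space is Hecke isomorphic to that space of newforms, Gritsenko lifts included.
\end{ex}

\begin{ex}
Take scalar weight $17/2$, $\kappa=1$ and $M=1$. Let $F_{12}$, $F_{16}$ be the elliptic eigenforms of level one. Let $G_8$, $G_{14}$, $G_{16}$ be the newforms of level two with Atkin--Lehner sign $+1$. Subscripts denote weights. Theorem~\ref{thm:all} gives eigenforms with $w_2=1$ and the following parameters.
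\[\begin{array}{c|l|l}
n&\text{in the minus space}&\text{not in the minus space}\\\hline
1&G_{16}&F_{16}\\
2&F_{16}\boxplus G_{14}&\\
3&F_{16}\boxplus G_{14}\boxplus F_{12}&\\
4&G_{16}\boxplus F_{12}[3]&F_{16}\boxplus F_{12}[3]\\
5&F_{16}\boxplus F_{12}[3]\boxplus G_8&F_{12}[5]
\end{array}\]
As a numerical check, there are nine unimodular lattices of rank $17$. One expects their even sublattices to produce eight cusp forms through theta series, and the table has eight entries.
\end{ex}

\begin{remark}
We have not treated levels $4M$ with $M$ even or not square-free, nor the non-tempered forms with $k_n<n$.
\end{remark}

\appendix
\section{The holomorphic discrete series in a transfer}\label{app}
We prove Proposition~\ref{prop:real}. Write $\psi_\infty=\psi_0\oplus\psi_1$, where $\psi_1=\sgn^\delta[2d]$ is absent if $d=0$, and put $m=n-d$. We use three known facts.

\smallskip\noindent
(i) (\cite[Theorem 8.2]{AJ}, \cite[\S8]{AMR}.) Define a product by $\Sigma_\phi\cdot\Sigma_{\phi'}=\Sigma_{\phi\oplus\phi'}$. For $\psi_\infty$ and its partial sums, Arthur's stable character is that of Adams and Johnson. It is obtained from the character formula for a one-dimensional representation of a product of groups $U(b)$ and $\SO(2d+1)$. Thus it is the product of the stable characters of the irreducible summands. Moreover $\Sigma_{D_c[b]}=\sum\pm\Sigma_\phi$, with one term for each involution of the $b$ positive entries of the infinitesimal character. A fixed entry $x$ contributes $D_x$ to $\phi$. A transposition $(x,y)$ contributes $D_{(x+y)/2}\otimes(|\cdot|^{(x-y)/2}\oplus|\cdot|^{(y-x)/2})$.

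\smallskip\noindent
(ii) (\cite{AB}, \cite[\S12]{GP}.) A discrete series of an odd orthogonal group of discriminant one is described by attaching its entries $x_1>x_2>\dots>0$ to definite planes, of signs $u_j$. The generic one has $u_j=(-1)^{j-1}$, and in general $\chi$ takes the value $(-1)^{j-1}u_j$ on $D_{x_j}$. The metaplectic discrete series with the same label has Harish-Chandra parameter with entries $\kappa u_jx_j$. We have $\varepsilon(D_x)=(-1)^{x+1/2}$. So if the $j$th entry is $+\lambda_j$, then
\begin{equation}\label{eq:label}
\chi(D_{\lambda_j})\,\varepsilon(D_{\lambda_j})=\kappa(-1)^{j-1}(-1)^{k_j-j+1}=\eta_j.
\end{equation}

\smallskip\noindent
(iii) (\cite[Chapters VIII and XI]{KV}.) Let $\mathfrak q=\mathfrak l+\mathfrak u$ be a parabolic subalgebra stable under the Cartan involution. In the good range, cohomological induction $\mathcal R_{\mathfrak q}$ is exact. It takes the standard and the irreducible module with a given Langlands datum to those with the corresponding datum on the same Cartan subgroup. The character of the compact part of that subgroup is multiplied by $\bigwedge^{\mathrm{top}}(\mathfrak u\cap\mathfrak p)$, where $\mathfrak p$ is the noncompact part of the Lie algebra.

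\begin{proof}[Proof of Proposition~\ref{prop:real}]
By (i) and \eqref{eq:transfer},
\[X_\infty(s)=\sum_{\phi_0,\phi_1}c(\phi_0)c(\phi_1)\,\varepsilon(\phi'')\sum_\chi\chi(s)\wt I(\phi_0\oplus\phi_1,\chi),\]
where $\Sigma_{\psi_i}=\sum c(\phi_i)\Sigma_{\phi_i}$ for $i=0,1$. Replacing $s$ by $-s$ multiplies each term by its central sign. For the terms containing $\pi_k$, this sign is $\prod\eta_j=\eta_\psi(-1)$ by (R1) and \eqref{eq:label}. We may therefore assume that $s=1$ on $\psi_1$.

In the Langlands datum of each term, the Cartan involution permutes the coordinates carrying $\lambda_1,\dots,\lambda_m$, by (i). These are the $m$ largest entries. The sum of these coordinates therefore defines a subalgebra $\mathfrak q$ as in (iii), in the good range, with Levi subgroup covering $U(a,b)\times\Sp_{2d}(\R)$, where $a+b=m$. The term is $\mathcal R_{\mathfrak q}(I_0\otimes I_1)$ for standard modules $I_0$, $I_1$ of the two factors.

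By (iii), $\pi_k$ can occur in this term only if $\mathfrak q$ contains, up to conjugacy, the Borel subalgebra defined by the Harish-Chandra parameter of $\pi_k$. This means that $b=0$, that $\phi_0=D_{\lambda_1}\oplus\dots\oplus D_{\lambda_m}$, and that the first $m$ entries of the discrete part of the datum are $+\lambda_1,\dots,+\lambda_m$. Then $I_0$ is irreducible and finite dimensional. The multiplicity of $\pi_k$ in the term is $[I_1:\pi^{(d)}]$, where $\pi^{(d)}$ is the holomorphic discrete series with parameter $(d-\frac12,\dots,\frac12)$. For all these terms $c(\phi_0)$ is one fixed sign, and $\varepsilon(\phi'')\chi(s)=\eta_\psi(s)$ by \eqref{eq:label}. This proves the proposition when $d=0$.

Let $d>0$. Under $U(m)\times U(d)$ we have $\mathfrak u\cap\mathfrak p=\Sym^2\C^m\oplus(\C^m\otimes\C^d)$, whose top exterior power restricts to $\det^m$ on $U(d)$. So in passing to $I_1$, the inducing character of each factor $\GL_1(\R)$ is multiplied by $\sgn^m$. The two-dimensional summands of $\phi_1$ are unchanged by such a twist. As the remaining signs of $\chi$ vary, $I_1$ thus runs once through the standard modules with parameter $\phi_1\otimes\sgn^m$. Summing over $\phi_1$ we get
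\[[X_\infty(s):\pi_k]=\pm\eta_\psi(s)\,\bigl[\cT(\Sigma_{\sgn^{\delta+m}[2d]}\otimes1):\pi^{(d)}\bigr],\]
with a sign independent of $s$.

By (R1) the transfer on the right is the difference of the two halves of the Weil representation for the character $x\mapsto e(\kappa(-1)^{\delta+m}x)$. One of these halves is $\pi^{(d)}$ exactly when $d=1$ and $\kappa(-1)^{\delta+m}=1$, in which case it is the odd half, of lowest weight $3/2$. For $d=1$ we have $m=n-1$ and $k_n=n$, so the condition reads $\eta_n=(-1)^{\delta+1}$.
\end{proof}

\end{document}
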